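\documentclass[10pt, a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Toral rank conjecture, \cite{Halp}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\es}{\varnothing}
\newcommand{\sm}{\setminus}
\newcommand{\kk}{\Bbbk}
\newcommand{\tA}{\mathsf{A}}
\newcommand{\tB}{\mathsf{B}}
\newcommand{\tC}{\mathsf{C}}
\newcommand{\tD}{\mathsf{D}}
\DeclareMathOperator{\hrk}{hrk}
\DeclareMathOperator{\lk}{lk}

\begin{document}
\title{Moment-angle manifolds of cohomology rank less than $2^{m-n+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In this note we show that the bound $\hrk(Z_P)\ge 2^{m-n}$, proved by
Ustinovsky \cite{U1} for a simple $n$-polytope $P$ with $m$ facets, can be
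doubled outside an explicit list of polytopes. We find the complete list of
exceptions for arbitrary simplicial complexes and over any field. As an
application we obtain the sharp bound $\hrk(Z_P)\ge 2^{m-n+1}-4$ for polytopes
which are not products, and we determine all values below $2^{c+1}$ of the
total Betti number of a monomial ideal of height $c$.

Let $K$ be a simplicial complex of dimension $n-1$ on a set $V$ of $m$
elements. An element $v$ is a \emph{vertex} if $\{v\}\in K$, and a \emph{ghost}
otherwise. Maximal faces are called \emph{facets}, faces with $n-1$ elements
\emph{ridges}, and minimal non-faces \emph{missing faces}. A \emph{cone point}
is an element lying in no missing face. The \emph{codimension} $c=c(K)=m-n$ is
the least size of a set meeting all missing faces. We write $K_J$ for the full
subcomplex on $J$, put $K\sm Q=K_{V\sm Q}$, and regard $\lk\sigma$ as a complex
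on the whole set $V\sm\sigma$. Fix a field $\kk$ and put
$$b_K(J)=\dim\widetilde H_*(K_J;\kk),\qquad \beta(K)=\sum_{J\subset V}b_K(J),$$
where $\widetilde H_{-1}(\{\es\})=\kk$. By Hochster's formula $\beta(K)$ is the
sum of the Betti numbers $\beta_i(K)$ of the face ring $\kk[K]$, see \cite{BP}.
We call $K$ \emph{small} if $\beta(K)<2^{c+1}$. The following known facts will
be used.

\begin{itemize}
\item[(F1)] Under joins $\beta$ is multiplicative and $c$ is additive. So ghosts
and cone points do not affect $\beta/2^c$. \emph{Doubling} an element $v$, that
is, replacing it by two elements $v,v'$ in all missing faces, changes neither
$c$ nor $\beta$, since the substitution $t_v\mapsto t_vt_{v'}$ is flat. For
simple polytopes this is the wedge over a facet, and doubling all elements is
the operation of \cite{U1}.

\item[(F2)] Localizing the minimal resolution gives
$\beta_i(\lk\sigma)\le\beta_i(K)$. If $c\ge1$, then $\sum(-1)^i\beta_i(K)=0$.

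\item[(F3)] If $\kk[K]$ has projective dimension $p$, then $\beta(K)\ge2^p$,
\cite[Theorem 1.1]{BR}. Hence a small complex is Cohen--Macaulay. In particular
it is pure, its reduced homology lies in the top degree, and it is strongly
connected: any two facets are joined by a chain of facets in which neighbours
share a ridge. By purity and (F2), its links are small and have the same
codimension.

\item[(F4)] Let $K$ be a \emph{homology sphere}, by which we mean a closed PL
manifold with the $\kk$-homology of a sphere. Alexander duality gives
$b_K(J)=b_K(V\sm J)$. Hence $\beta(K\sm v)=\beta(K)/2$, while $c(K\sm v)=c-1$.
\end{itemize}

Call a missing face \emph{isolated} if it meets no other missing face. The
non-isolated ones form the \emph{core} of $K$. If the core is empty, $K$ is a
\emph{complete intersection}. It then has $c$ missing faces and $\beta(K)=2^c$.
Below juxtaposition of sets denotes their union.

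\begin{definition}\label{def}
A complex is \emph{standard} if its core is empty or has one of the forms
$$
\begin{array}{lll}
\tA_k\ (k\ge2): & X_1Y_1,\dots,X_kY_k, & X_1\cdots X_k;\\[2pt]
\tB_k\ (k\ge1): & G_1,\dots,G_k, & WY_0,\ WY_1,\dots,WY_k;\\[2pt]
\tC_k\ (k\ge2): & X_1Y_1,\dots,X_kY_k, & UX_1\cdots X_k,\ WY_1,\dots,WY_k;\\[2pt]
\tD_k\ (k\ge2): & X_1Y_1,\dots,X_kY_k, & X_1\cdots X_k,\ WY_1,\dots,WY_k.
\end{array}
$$
All sets here are nonempty, and the sets $W,X_i,Y_j$ occurring in one line are
pairwise disjoint. In $\tB_k$ we require that $G_i\supsetneq Y_i$ and that
$W,G_1,\dots,G_k$ be pairwise disjoint, but $Y_0$ may meet the $G_i$. In
$\tC_k$ the set $U$ is disjoint from all $X_i,Y_i$, but may meet $W$.
\end{definition}

We write $X=X_1\cdots X_k$, put $G_i=X_iY_i$ in the types $\tA,\tC,\tD$, and put
$U=\es$ in the type $\tD$. The core $\tA_2$ is the special case
$Y_0\cap G_1=\es$ of $\tB_1$. The core $\tD_2$ has the cyclically symmetric form
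$V_1V_2,V_2V_3,V_3V_4,V_4V_5,V_5V_1$ with disjoint $V_i$. Some of these families
are known: $\tA_k$ and $\tB_1$ occur among the almost complete intersections of
\cite{KTY}, and the quadratic ideal of type $\tB_k$ with $Y_0$ disjoint from the
$G_i$ is an example in \cite{BS}.

Let $P_k$ be the $k$-cube with one vertex cut off. The boundary of its dual has
the missing faces $\tD_k$ with one-element sets $W,X_i,Y_i$. A \emph{standard
sphere} is a complex without cone points whose core is empty or of type $\tD$.
Up to ghosts, it is a join of boundaries of simplices and at most one complex
obtained from the above one by doublings. So it is the boundary of a simplicial
polytope.

\begin{lemma}\label{formula}
Let $v$ be a vertex such that $K\sm v$ is a complete intersection with missing
faces $g_1,\dots,g_r$, and let $L=\lk v$. Call a missing face of $L$ \emph{new}
if it is not one of the $g_i$. Then the missing faces of $K$ are the $g_i$ and
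the sets $N\cup v$ with $N$ new. Moreover,
$$\beta(K)=\beta(L)+2\kappa,$$
where $\kappa$ is the number of $I\subset\{1,\dots,r\}$ such that
$g_I=\bigcup_{i\in I}g_i$ contains a new missing face.
\end{lemma}

\begin{proof}
Put $M=K\sm v$. Each $g_i$ is a non-face of $L$, so a missing face of $L$ is new
exactly when it is a face of $M$. This gives the first claim. For $J\not\ni v$
the complex $K_{J\cup v}$ is the mapping cone of $L_J\subset M_J$. Hence
$b_K(J\cup v)=b_M(J)+b_L(J)-2r_J$, where $r_J$ is the rank of the map
$\widetilde H_*(L_J)\to\widetilde H_*(M_J)$. The complex $M_J$ is a sphere if
$J=g_I$ for some $I$, and a cone otherwise. A proper subcomplex of a sphere does
not carry the fundamental class. So $r_J=1$ if $J=g_I$ and $L_J=M_J$, and
$r_J=0$ in all other cases. Summing over $J$ we get
$\beta(K)=2\cdot2^r+\beta(L)-2(2^r-\kappa)$.
\end{proof}

Put $c_0=k$ for the core $\tA_k$ and $c_0=k+1$ for $\tB_k,\tC_k,\tD_k$. Put $d=4$
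for $\tD_k$ and $d=2$ for the other cores.

\begin{theorem}\label{values}
A standard complex with nonempty core and $s$ isolated missing faces has
codimension $c=c_0+s$, and $\beta(K)=2^{c+1}-2^sd$.
\end{theorem}

\begin{proof}
By (F1) we may assume that $s=0$ and that there are no cone points. The equality
$c=c_0$ is clear for $\tA_k$. In the other types a set meeting all missing faces
either meets each of $W,G_1,\dots,G_k$, or meets each of $Y_1,\dots,Y_k$ and
$Y_0$ (respectively $UX$). So it has at least $k+1$ elements, and $k+1$ suffice.

For $\tB_k$ we may assume $W=\{v\}$ by (F1). Lemma \ref{formula} applies with
$\beta(L)=2^{k+1}$ and $\kappa=2^k-1$, and gives $\beta=2^{k+2}-2$. This covers
$\tA_2$. For $\tA_k$ with $k\ge3$ assume $X_k=\{v\}$. Then $L$ has the core
$\tA_{k-1}$ and the isolated missing face $Y_k$, and $\kappa=1$. By induction
$\beta=2(2^k-2)+2$. For $\tD_k$ assume $W=\{v\}$. Then $K\sm v$ has the core
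$\tA_k$, and (F4) gives $\beta=2^{k+2}-4$.

For $\tC_k$ use induction on $|U\cap W|$. If $U\cap W=\es$, then $K$ is obtained
by deleting $v$ from the sphere $\tD_{k+1}$ with $X_{k+1}=U$, $Y_{k+1}=\{v\}$,
and (F4) applies. If $W\subset U$, the core is $\tB_k$ with $Y_0=(U\sm W)X$.
Otherwise apply lemma \ref{formula} to $v\in U\cap W$. Either $L$ has the core
$\tC_k$ and $\kappa=0$, or $U=\{v\}$, $L$ has the core $\tD_k$ and $\kappa=1$.
\end{proof}

Thus standard complexes are small. If a standard complex is not a complete
intersection, then
\begin{equation}\label{gap}
\beta=\tfrac32\cdot2^c\quad\text{or}\quad\beta\ge\tfrac74\cdot2^c,
\end{equation}
and the first case occurs only for the cores $\tB_1$ and $\tD_2$. Call a pure
complex \emph{thin} if every ridge lies in at most two facets.

\begin{lemma}\label{std}
\emph{(a)} A standard complex has at most $2n+1$ vertices.

\emph{(b)} If $\Sigma$ is a standard sphere, then $\Sigma\sm v$ is standard for
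every element $v$. Every thin standard complex has this form, and so is a PL
sphere or a PL ball.
\end{lemma}

\begin{proof}
(a) Discard the ghosts. The core covers at least $2c_0-1$ elements, and every
isolated missing face at least two. So $m\ge2c-1$, that is, $m\le2n+1$.

(b) Deleting $v$ removes the missing faces containing it. If $v$ lies in an
isolated missing face, the core is unchanged. If $v$ lies in $W$, $X_j$ or $Y_j$,
then $\tD_k$ turns into $\tA_k$, $\tB_{k-1}$ or $\tC_{k-1}$ respectively (for
$k=2$ always into $\tA_2$, by symmetry).

Let $K$ be thin and standard. Suppose $y_0\in Y_0\cap G_j$ in the type $\tB$, and
choose $w\in W$, $y_i\in Y_i$. The set $\{w,y_0,\dots,y_k\}$ still meets all
members of the core after removing any one of $w,y_0,y_j$. Passing to complements
we find a ridge in three facets. If $w\in U\cap W$ in the type $\tC$, the same
argument works with $y_0\in X_1$ and $j=1$. So these intersections are empty.

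Let $S$ consist of the cone points of $K$ and a new element $v$. If the core is
empty or of type $\tD$, we get $\Sigma$ by adding $S$ as an isolated missing
face. Otherwise we complete the core to one of type $\tD$. For $\tA_k$ put $W=S$.
For $\tB_k$ put $X_0=S$ and $X_i=G_i\sm Y_i$. For $\tC_k$ put $X_{k+1}=U$ and
$Y_{k+1}=S$.
\end{proof}

We now turn to torus actions.

\begin{definition}
The \emph{moment-angle complex} $Z_K$ is the set of $z\in(D^2)^V$ such that
$\{i:|z_i|<1\}\in K$. Its set of real points is denoted by $R_K$. If $K$ is the
boundary of the polytope dual to a simple polytope $P$, these spaces are the
manifolds $Z_P$ and $R_P$.
\end{definition}

Write $\hrk$ for the total dimension of cohomology with coefficients in $\kk$.
Then $\hrk(Z_K)=\hrk(R_K)=\beta(K)$, see \cite{BP,BBCG}.

\begin{conjecture}
For $\kk=\mathbb Q$, a finite-dimensional space with an almost free action of
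$T^r$ has $\hrk\ge2^r$.
\end{conjecture}

For subtori of the coordinate torus $T^m$ acting on $Z_K$ the conjecture amounts
to $\beta(K)\ge2^{m-n}$. This was proved for polytopes in \cite{U1} and for all
complexes in \cite{CL,U2}. (For free actions and $\kk=\mathbb F_2$ the bound
$2^r$ also follows from the recent preprint \cite{V} on Carlsson's conjecture.)
Dai and Yu describe the case of equality in \cite{DY1}, and in \cite{DY2} they do
so with $n$ replaced by the least size of a facet. The strongest earlier result
in terms of $c$ that we know is due to Boocher and Seiner \cite{BS}: if $K$ is
not a complete intersection, then $\beta(K)\ge\frac32\cdot2^c$. They also find
the Betti numbers in the case of equality. The next theorem covers the whole
range up to $2\cdot2^c$.

\begin{theorem}\label{main}
Let $K$ be an $(n-1)$-dimensional complex on $m$ elements. Over any field, the
inequality
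$$\hrk(Z_K)=\hrk(R_K)\ge2^{m-n+1}$$
holds if and only if $K$ is not standard.
\end{theorem}

By theorem \ref{values} it remains to show that small complexes are standard. As
in \cite{BS}, we start from a minimal link which is not a complete intersection.
We use it to find a vertex whose deletion is a complete intersection, and then
apply the following lemma.

\begin{lemma}\label{ext}
Let $K$ be small and let $v$ be a vertex such that $K\sm v$ is a complete
intersection of codimension $c-1$. If $L=\lk v$ is standard, then so is $K$.
\end{lemma}

\begin{proof}
We use lemma \ref{formula} with $r=c-1$. Note that $c(L)=c$. Suppose first that
$L$ is a complete intersection. Its missing faces can be numbered
$Y_0,\dots,Y_{c-1}$ so that $Y_i\subset g_i$ for $i\ge1$. Those $g_i$ which equal
$Y_i$ are isolated in $K$. If all $g_i$ are such, $K$ is a complete intersection.
Otherwise it has a core of type $\tB$ with $W=\{v\}$.

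Now let $L$ have a nonempty core with parameters $c_0,d$, and $s$ isolated
missing faces. Since $K$ is small, $2\kappa<2^sd$. If a union of $j$ of the $g_i$
contains a new missing face, then $\kappa\ge2^{c-1-j}$, and hence
\begin{equation}\label{j}
2^{c_0-j}<d.
\end{equation}
This is false for $j=1$. So every $g_i$ is a missing face of $L$, and $K$ is
obtained by adding $v$ to all the other missing faces of $L$. The $g_i$ are
disjoint, so at most $c_0$ of them lie in the core. There are two possibilities:

(i) the $g_i$ are $c_0-1$ members of the core and all isolated missing faces;

(ii) they are $c_0$ members of the core and all isolated missing faces but one,
say $N$.

Let the core be $\tB_1$. In case (i) the element $v$ is added to two of its three
members. This amounts to adding $v$ to $W$, or to $Y_1$ and $G_1$, or to $Y_0$
and $G_1$, so we get $\tB_1$ again. In case (ii) the core is $\tA_2$, the $g_i$
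in it are $X_1Y_1,X_2Y_2$, and we get $\tA_3$ with $X_3=\{v\}$, $Y_3=N$.

Let the core be $\tA_k$ with $k\ge3$. It contains at least two of the $g_i$, so
$X$ is not one of them. In case (i) we get $\tA_k$ with $v$ added to some $X_j$.
In case (ii) we get $\tA_{k+1}$ with $X_{k+1}=\{v\}$, $Y_{k+1}=N$.

Let the core be $\tB_k$ or $\tC_k$ with $k\ge2$, or $\tD_k$ with $k\ge3$. It
contains at least $k\ge2$ of the $g_i$. Since \eqref{j} is false for $j=2$, no
union of two of them contains a third missing face of $L$. A disjoint pair in the
core has the form $\{G_i,G_j\}$, $\{WY_i,G_j\}$ or $\{WY_i,UX\}$. The union of the
second pair contains $WY_j$, and that of the third contains $G_i$. So we are in
case (i), and the $g_i$ in the core are $G_1,\dots,G_k$. For $\tD_2$ the same
holds after a cyclic renaming, because this core has no three disjoint members.
Thus $v$ is added to $W$, and in the types $\tC,\tD$ also to $U$. We get $\tB_k$
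or $\tC_k$.
\end{proof}

Our lower bounds come from Euler characteristics. For a multilinear polynomial
$F$ with integer coefficients let $\|F\|$ be the sum of the absolute values of
its coefficients, and let $F(\sigma)$ be its value at the indicator vector of a
set $\sigma$. These values determine $F$: the coefficient of
$t^J=\prod_{i\in J}t_i$ is
\begin{equation}\label{mob}
\sum_{\sigma\subset J}(-1)^{|J\sm\sigma|}F(\sigma).
\end{equation}
Modulo $2$ this is the M\"obius transform used by Cao and L\"u \cite{CL}. We also
need a fact on Reed--Muller codes, see \cite{KT} and \cite[Chapters 13, 15]{MS}:
\emph{a nonzero function on $\mathbb F_2^m$ of degree at most $n$ with fewer than
$\frac32\cdot2^{m-n}$ nonzero values is the indicator of an affine subspace of
codimension $n$}.

\begin{lemma}\label{norm}
Let $M$ be an $(n-1)$-dimensional complex on $m$ elements. Let $F\ne0$ be a
multilinear integer polynomial in the corresponding $m$ variables, with
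$F(\sigma)=0$ for $\sigma\notin M$.

\emph{(a)} We have $\|F\|\ge2^{m-n}$, and $\|F\|\ge|F(\sigma)|\,2^{m-|\sigma|}$
for every facet $\sigma$ of $M$.

\emph{(b)} If $M$ is pure and not a complete intersection, and $F=\pm1$ on all
facets, then $\|F\|\ge\frac32\cdot2^{m-n}$.
\end{lemma}

\begin{proof}
(a) Substituting $t_i=1$ for $i\in\sigma$ does not increase the norm. If $F$
vanishes on all sets strictly containing $\sigma$, the result is
$F(\sigma)\prod_{i\notin\sigma}(1-t_i)$. Apply this to a maximal set with
$F(\sigma)\ne0$, and to a facet.

(b) Suppose a ridge $\rho$ lies in three facets $\rho\cup j_1$, $\rho\cup j_2$,
$\rho\cup j_3$. Substitute $t_i=1$ for $i\in\rho$. By \eqref{mob} the
$2^{m-n+1}$ resulting coefficients are, up to sign, the numbers
$F(\rho)-\sum_{j\in J}F(\rho\cup j)$. Fix $J$ outside $\{j_1,j_2,j_3\}$. The
eight corresponding numbers are four consecutive integers with multiplicities
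$1,3,3,1$, so their absolute values sum to at least $6$. The bound follows.

Now let $M$ be thin, and suppose $\|F\|<\frac32\cdot2^{m-n}$. The function
$f(x)=\sum_\sigma F(\sigma)x^\sigma$ on $\mathbb F_2^m$ has degree $n$, and by
\eqref{mob} it has at most $\|F\|$ nonzero values. So $f$ is a product of $n$
affine functions. Its coefficients in degree $n$ are the maximal minors of the
matrix of their linear parts. Hence the facets of $M$ are the bases of a matroid.
Each cocircuit is the set of elements completing some ridge to a facet, so it has
at most two elements. The dual matroid is then a direct sum of loops and parallel
classes. Therefore the circuits of $M$ are disjoint, and $M$ is a complete
intersection, a contradiction.
\end{proof}

For $Q\subset V$ put $K_0=K\sm Q$. For $A\subset Q$ define the number $w(A)$ and
the multilinear polynomial $F_A$ in the variables $t_i$, $i\notin Q$, by
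$$w(A)=\sum_{J\cap Q=A}b_K(J),\qquad
F_A(\sigma)=\sum_{B\subset A,\ \sigma\cup B\in K}(-1)^{|A\sm B|}.$$
By \eqref{mob} the coefficients of $F_A$ are $\pm\widetilde\chi(K_J)$ with
$J\cap Q=A$, so
$$w(A)\ge\|F_A\|.$$
The polynomial $F_A$ vanishes outside $K_0$, and
$F_A(\sigma)=\pm\widetilde\chi((\lk\sigma)_A)$ for $\sigma\in K_0$. So lemma
\ref{norm} with $M=K_0$ bounds $w(A)$ from below. A missing face $N$ has
$\widetilde\chi(K_N)=\pm1$, and hence $F_{N\cap Q}\ne0$. This gives the following.

\begin{itemize}
\item[$(*)$] Suppose $A\ne\es$ and $F_B=0$ for all nonempty $B\subset A$. Then
$\sigma\cup A\in K$ for all $\sigma\in K_0$. In particular $K_J$ is a cone
whenever $J\cap Q=A$, and $w(A)=0$.
\end{itemize}

We abbreviate $w(\{i,j\})$ to $w(ij)$, and so on.

\begin{lemma}\label{triple}
Assume that small complexes on fewer than $m$ elements are standard. Let $K$ be a
small complex on $m$ elements which is not thin. Then $K\sm v$ is a complete
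intersection of codimension $c-1$ for some vertex $v$.
\end{lemma}

\begin{proof}
The complex of $r$ points has $\beta=(r-2)2^{r-1}+2$, so it is small only for
$r\le3$. Hence some ridge $\tau$ has a link with exactly three vertices,
$Q=\{1,2,3\}$. Then $\tau$ is a facet of $K_0$. Put $u=2^{c-2}$. By lemma
\ref{norm}(a) we can write
$$w(\es)=u+e(\es),\quad w(i)=e(i),\quad w(ij)=u+e(ij),\quad w(Q)=2u+e(Q)$$
with all $e(A)\ge0$. Since $K$ is small,
\begin{equation}\label{budget3}
\sum_{A\subset Q}e(A)<2u.
\end{equation}
For $\{i,j,l\}=Q$ the complex $K\sm i$ has codimension $c-1$, and
$$\beta(K\sm i)=2u+E_i,\qquad E_i=e(\es)+e(j)+e(l)+e(jl).$$
So it is small, and hence standard. Suppose that none of the three complexes
$K\sm i$ is a complete intersection. By \eqref{gap}, each $E_i$ equals $u$ or is
at least $3u/2$. We derive a contradiction.

\emph{Case 1: some facet of $K$ avoids $Q$.} All $F_A$ equal $\pm1$ on this
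facet, so $e(i)\ge u/2$ by lemma \ref{norm}(a). Since $E_i+e(i)<2u$, we get
$E_i=u$ for all $i$. Hence $w(\es)=u$, $w(i)=u/2$, and each $K\sm i$ has the core
$\tB_1$ or $\tD_2$.

Consider $K\sm1$. The vertices $2,3$ lie in a common missing face, contained in
$\tau\cup\{2,3\}$. Some missing face contains $2$ but not $3$, since $w(2)>0$. So
the common missing face belongs to the core.

Suppose the core is $\tB_1$, so that there are $c-3$ isolated missing faces. The
join factor given by the core has codimension $2$ and has a facet avoiding $2,3$.
Deleting $2,3$ from it therefore leaves a simplex. So
$w(\es)=\beta(K_0)=2^{c-3}\ne u$, which is impossible.

Thus the core is $V_1V_2,\dots,V_5V_1$, and we may assume $2\in V_1$, $3\in V_2$.
The core of $K_0$ consists of the two sets $N=V_3V_4$ and $N'=V_4V_5$. The only
missing face of $K$ meeting $Q$ in $\{2\}$ is $N_2=V_5V_1$, and it meets $N'$ but
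not $N$. The only one meeting $Q$ in $\{3\}$ is $N_3=V_2V_3$, and it meets $N$ but
not $N'$. The same reasoning applies to $K\sm2$ and $K\sm3$, with the same pair
$\{N,N'\}$. So each of $N_1,N_2,N_3$ meets exactly one of $N,N'$, and no two meet
the same one. This is absurd.

\emph{Case 2: every facet of $K$ meets $Q$.} Then $c(K_0)=c-2$. If
$F_{\{i\}}\ne0$, then $e(i)\ge u$ and $E_i+e(i)\ge2u$, contrary to
\eqref{budget3}. So $(*)$ gives $e(i)=0$ and
\begin{equation}\label{join}
\sigma\cup i\in K\quad\text{for all }\sigma\in K_0,\ i\in Q.
\end{equation}
If $K_0$ is a complete intersection, then $e(\es)=0$ and $e(jl)=E_i\ge u$ for all
three pairs. If $K_0$ is pure and not a complete intersection, then $F_\es=1$ and
$F_{\{j,l\}}=-1$ on its facets. By lemma \ref{norm}(b), $e(\es)$ and the three
numbers $e(jl)$ are then at least $u/2$. Both conclusions contradict
\eqref{budget3}. So $K_0$ is not pure.

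Call a facet $\sigma$ of $K_0$ \emph{low} if $|\sigma|<n-1$. Each $K\sm i$ is pure
of dimension $n-1$, so a low facet has $n-2$ elements and all three sets
$\sigma\cup\{j,l\}$ are facets of $K$. The complex $K\sm1$ is strongly connected.
It has facets $\sigma\cup\{2,3\}$ with $\sigma$ low, and also the facet
$\tau\cup2$. So some facet $\sigma\cup\{2,3\}$ with $\sigma$ low shares a ridge
with a facet not of this form. The latter cannot contain $\sigma$, so it is
$(\sigma\sm v)\cup\{p,2,3\}$ with $v\in\sigma$. Here $(\sigma\sm v)\cup p$ is not
a facet of $K_0$, so $(\sigma\sm v)\cup\{p,q\}\in K_0$ for some further element
$q$. We have $q\ne v$, since $\sigma$ is a facet of $K_0$.

Let $\Lambda$ be the link of $\sigma\sm v$ in $K$, with ghosts discarded. It is
small and two-dimensional, and it contains all triangles $vij$ and $pqi$ with
$i,j\in Q$. By \eqref{join} the link of $1$ in $\Lambda$ contains all other
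vertices of $\Lambda$. This link is standard, so it has at most five vertices by
lemma \ref{std}(a). Hence $\Lambda$ has exactly the vertices $1,2,3,v,p,q$, and
$c(\Lambda)=3$.

We can now list six missing faces of $\Lambda$. Two are $vp$ and $vq$. Each of the
three sets $pqij$ contains one which meets $Q$ in $\{i,j\}$. The set $v123$
contains one which contains $Q$. So $\beta_1(\Lambda)\ge6$. The link of $pq$
consists of three points and a ghost, and has Betti numbers $1,4,5,2$. By (F2),
$\beta_3(\Lambda)\ge2$ and $\beta(\Lambda)\ge2(\beta_1+\beta_3)\ge16$. So
$\Lambda$ is not small, a contradiction.
\end{proof}

The next lemma uses a theorem of Terai and Yoshida \cite[Theorem 1]{TY}: \emph{a
connected complex of dimension at least $2$ is a complete intersection if the
links of all its vertices are}.

\begin{lemma}\label{sphere}
Assume that small complexes on at most $m-2$ elements are standard. Let $K$ be a
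small homology sphere on $m$ elements which is not a complete intersection. Then
$K\sm\{v,v'\}$ is a complete intersection of codimension $c-2$ for some vertices
$v\ne v'$.
\end{lemma}

\begin{proof}
Let $\tau$ be maximal among the faces whose link is not a complete intersection.
By (F3) and the theorem just quoted, $\lk\tau$ is an $r$-gon with $r\ge5$. An
$r$-gon has $\beta=(r-4)2^{r-2}+4$, so it is small only for $r\le5$. Let
$Q=\{1,\dots,5\}$ be the vertices of the pentagon $\lk\tau$ in cyclic order, with
indices taken modulo $5$. Put $u=2^{c-3}$.

By (F4) we have $w(A)=w(Q\sm A)$. So $w$ is a function on the sixteen
\emph{cuts} $\{A,Q\sm A\}$, and we denote a cut by either of its parts. Call the
cut $\es$ and the five cuts $\{i,i+2\}$ \emph{principal}. The other ten cuts are
$\{i\}$ and $\{i,i+1\}$. For a principal cut $F_A(\tau)=\pm1$, so $w(A)\ge u$ by
lemma \ref{norm}(a). Put $e=w-u$ on principal cuts and $e=w$ on the others. Since
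$K$ is small,
\begin{equation}\label{budget5}
\sum_{\text{cuts}}e<2u.
\end{equation}
Let $E_i$ be the sum of $e$ over the cuts which do not separate $i$ from $i+1$.
The complex $K_i=K\sm\{i,i+1\}$ contains $\tau\cup\{i+2,i+3\}$, so it has
codimension $c-2$. Also $\beta(K_i)=2u+E_i<4u$. So $K_i$ is small, and hence
standard. Suppose that no $K_i$ is a complete intersection. By \eqref{gap}, each
$E_i$ equals $u$ or is at least $3u/2$.

\emph{Case 1: some facet of $K$ avoids $Q$.} By lemma \ref{norm}(a) each of the
ten non-principal cuts has $e\ge u/4$. This contradicts \eqref{budget5}.

\emph{Case 2: some facet of $K$ meets $Q$ in a single vertex, say $1$.} Applying
lemma \ref{norm}(a) with $\{2,3,4,5\}$ in place of $Q$, we get
$w(A)+w(A\cup1)\ge u/2$ for $A\subset\{2,3,4,5\}$. So each of
$$x=e(2)+e(12),\qquad y=e(5)+e(15),\qquad z=e(23)+e(45)$$
is at least $u/2$. The sum $E_2$ includes $y+z$ and omits both terms of $x$.
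Likewise $E_3$ includes $x+y$ and omits $z$, and $E_4$ includes $x+z$ and omits
$y$. By \eqref{budget5} these three sums are less than $3u/2$, so they equal $u$.
Therefore all their other terms vanish.

Thus a cut with $e>0$ either occurs in $x,y,z$, or separates each of the pairs
$23$, $34$, $45$. In both cases it separates $2$ from $5$, and so it occurs in
exactly one of $E_1,E_5$. Hence $\sum e=E_1+E_5\ge2u$, contrary to
\eqref{budget5}.

\emph{Case 3: every facet of $K$ has at least two vertices in $Q$.} Then
$c(K_0)=c-3$. A non-principal cut $A$ separates some $i$ from $i+1$, so
$e(A)<2u-E_i\le u$. By lemma \ref{norm}(a), $F_A=0$. Now $(*)$ shows that $e=0$ on
all non-principal cuts, and that $\lk\sigma$ contains the pentagon for every
$\sigma\in K_0$.

Let $\sigma$ be a facet of $K_0$. Then $\lk\sigma$ is a sphere with vertex set
$Q$. Since $K_i$ is pure of dimension $n-1$, this sphere has a facet inside
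$\{i+2,i+3,i+4\}$ for each $i$. So its dimension is $1$ or $2$. In dimension $2$
it would have all ten edges, whereas the number of edges of a closed surface is
divisible by $3$. So $\lk\sigma$ is the pentagon. Hence $K_0$ is pure, and
$F_A=\pm1$ on its facets for every principal cut $A$.

If $K_0$ is not a complete intersection, lemma \ref{norm}(b) gives $e\ge u/2$ on
all six principal cuts. If it is one, then $e(\es)=0$, and each of the five cuts
$\{i+2,i+4\}$ has $e=E_i\ge u$. Both conclusions contradict \eqref{budget5}.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
We show by induction on $m$ that a small complex $K$ is standard. The case $m=0$
is trivial. By (F3) and the inductive hypothesis, the links of all vertices are
standard. In particular we may assume that $K$ has no cone points. If $K$ is not
thin, apply lemmas \ref{triple} and \ref{ext}. A thin complex with $n\le1$ is a
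complete intersection. So let $K$ be thin and $n\ge2$. By lemma \ref{std}(b),
applied to the links of vertices, $K$ is a PL manifold. We construct a small
homology sphere $\Sigma$ such that $K=\Sigma$ or $K=\Sigma\sm z$ for a vertex $z$.

Suppose $K$ is closed. Since $\beta(K)<2^{m-1}$, there is a set $J$ with
$b_K(J)=b_K(V\sm J)=0$. The complement of $K_J$ in $K$ deformation retracts onto
$K_{V\sm J}$. So Lefschetz duality modulo $2$ gives
$$\chi(K)=\chi(K_J)+(-1)^{n-1}\chi(K_{V\sm J})=1+(-1)^{n-1}.$$
Together with (F3) this shows that $K$ is a homology sphere. Put $\Sigma=K$.

Suppose $K$ has nonempty boundary. Its one-dimensional links are polygons and
paths. We claim that one of them is a path with at least four vertices. Assume
the contrary, and take a facet $\sigma$ and $a\in\sigma$ such that $\sigma\sm a$
is a boundary ridge. Any neighbouring facet has the form
$\sigma'=(\sigma\sm x)\cup x'$ with $x\ne a$. The link of $\sigma\sm\{x,a\}$ is a
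path beginning with $x,a,x'$, so it ends at $x'$. Thus $\sigma'\sm a$ is again a
boundary ridge. By strong connectivity $a$ lies in all facets, so it is a cone
point. This contradiction proves the claim.

A path with $r$ vertices is obtained by deleting a vertex from an $(r+1)$-gon. By
(F4) it is small only for $r\le4$. So some link $\lk\tau$ is a path with
consecutive vertices $1,2,3,4$. Take $Q=\{1,2,3,4\}$. By lemma \ref{norm}(a) each
of $w(13)$, $w(14)$, $w(124)$, $w(134)$ is at least $2^{c-2}$. Hence
$\beta(K\sm1)<2^c$, while $c(K\sm1)=c-1$. So $K\sm1$ is small and thin, and by
induction it is a PL sphere or ball. The link of $1$ has boundary, so it is a PL
$(n-2)$-ball. Each of its facets lies in exactly one facet of $K\sm1$. Therefore
$K\sm1$ is a ball, and $K$ is obtained by attaching a cone over an $(n-2)$-ball in
its boundary. So $K$ is a PL ball. Put $\Sigma=K\cup(z*\partial K)$ with a new
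vertex $z$. This is a PL sphere, and it is small by (F4).

In both cases $\Sigma$ has at most $m+1$ elements. By lemma \ref{std}(b) it
suffices to show that $\Sigma$ is a standard sphere. This is clear if $\Sigma$ is a
complete intersection. Otherwise take vertices $v,v'$ of $\Sigma$ as in lemma
\ref{sphere}. The complex $M=\Sigma\sm v$ is small by (F4), and $M\sm v'$ is a
complete intersection of codimension $c(M)-1$. The link of $v'$ in $M$ is small and
has at most $m-1$ elements, so it is standard. By lemma \ref{ext}, $M$ is standard.
It is also thin, so $M=\Sigma'\sm v$ for a standard sphere $\Sigma'$. Both $\Sigma$
and $\Sigma'$ equal $M\cup(v*\partial M)$, so $\Sigma=\Sigma'$.
\end{proof}

The proof shows in particular that a small sphere is a standard sphere. Combining
this with theorem \ref{values} we obtain the statement for polytopes.

\begin{corollary}
Let $P$ be a simple $n$-polytope with $m$ facets. Then
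$\hrk(Z_P)=\hrk(R_P)\ge2^{m-n+1}$, with exactly the following exceptions up to
combinatorial equivalence:
\begin{itemize}
\item products of simplices, for which the rank is $2^{m-n}$;
\item products $P'\times\Delta^{n_1}\times\dots\times\Delta^{n_s}$, $s\ge0$, where
$P'$ is obtained from the truncated cube $P_k$, $k\ge2$, by zero or more wedges
over facets. For these the rank is $(2-2^{1-k})\,2^{m-n}$.
\end{itemize}
In particular, if $P$ is not a product of two polytopes of positive dimension, then
$$\hrk(Z_P)\ge2^{m-n+1}-4,$$
and this bound is attained for every value $m-n\ge3$.
\end{corollary}

Polarization turns any monomial ideal into a squarefree one with the same height
and the same Betti numbers. So theorems \ref{values} and \ref{main} also give the
following.

\begin{corollary}
Let $I$ be a monomial ideal of height $c\ge1$ in a polynomial ring $S$ over a field.
Then $\sum_i\beta_i(S/I)<2^{c+1}$ if and only if the polarization of $I$ is the ideal
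of a standard complex. The values of this sum below $2^{c+1}$ are exactly the numbers
$2^{c+1}-2^j$ with $1\le j\le c$.
\end{corollary}

Numbers of the same form occur as the low weights of Reed--Muller codes \cite{KT}
and as the small volumes of trades \cite{Kr}, and this analogy guided the present
note. In our setting those results concern only the Euler characteristics
$\widetilde\chi(K_J)$, which in general give just a lower bound for $\beta(K)$.
We note finally that the toral rank conjecture for actions on $Z_K$ other than those
of subtori of $T^m$ is not settled here.

\end{document}
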